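\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{qn}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\fc}{f^{\circ}}
\newcommand{\mc}{\mathcal}

\title{Dense unit-distance avoiding sets have an excess of pairs at distance two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen and Mani proved that a planar set of nearly maximal density with no unit distances has more pairs at distance $1.96$ than a random set of the same density. Their motivating examples point to distance $2$, which their theorem does not reach.

We prove the excess at distance exactly $2$, and at every distance in $[1.8,2]$ and in $[0,1/4]$, with explicit constants, for all such sets of density at least $0.2293$. The same holds for typical unit-distance avoiding sets. The witness function comes from one eight-point inequality averaged over an interval of angles, and its verification reduces to a table of Bessel function values.
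\end{abstract}

\section{Introduction}

A set $A\subset\R^2$ is \emph{$1$-avoiding} if no two of its points are at distance $1$. Moser asked for $m_1(\R^2)$, the supremum of the upper densities of measurable $1$-avoiding sets. The best bounds we know of are
\[
0.22936\le m_1(\R^2)\le 0.2470 .
\]
The lower bound is Croft's~\cite{Cro}, and later searches have not improved it~\cite{Tol}. The upper bound, due to Ambrus, Csisz\'arik, Matolcsi, Varga and Zs\'amboki~\cite{ACMVZ}, is the latest in a sequence of linear programming bounds~\cite{Sze,FV,KMOR,AM}.

Croft's set consists of blocks of diameter $1$ whose centres are about $2$ apart. One therefore expects every dense $1$-avoiding set to have many pairs at small distances and many at distance $2$. To measure this, let $A$ be measurable and periodic with respect to some lattice, write $\delta(A)$ for its density, and put
\[
\fc(r;A)=\frac1{2\pi}\int_0^{2\pi}\delta\bigl(A\cap(A-ru_\theta)\bigr)\,d\theta,
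\qquad s(r;A)=\frac{\fc(r;A)}{\delta(A)^2},
\]
where $u_\theta=(\cos\theta,\sin\theta)$. A random set has $s(r)\approx1$, and a $1$-avoiding set has $s(1)=0$. The first result on the excess near distance $2$ is the following.

\begin{thm}[{Cohen and Mani~\cite[Theorem 1.3]{CM}}]\label{t:CM}
For some $\gamma>0$, every $K\Z^2$-periodic set $A$ with $s(1;A)\le\gamma$ and $\delta(A)\ge m_1(\R^2)-\gamma$ satisfies $s(1.96;A)\ge1+\gamma$.
\end{thm}

They attribute the value $1.96$, in place of $2$, to technical reasons. They also suggest proving quantitatively that $\fc(r)$ is large for small $r$~\cite[\S5]{CM}. Our main theorem reaches distance $2$ and gives such a bound.

\begin{thm}\label{t:main}
Let $A\subset\R^2$ be a periodic measurable set with $\delta(A)\ge0.2293$. Then
\begin{align}
s(r;A)+5s(1;A)&>1.02\qquad\text{for all } 1.8\le r\le2,\label{e:long}\\
s(r;A)+5s(1;A)&>1.29\qquad\text{for all } 0\le r\le 1/4.\label{e:short}
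\end{align}
In particular, if $A$ is $1$-avoiding then $s(2;A)>1.02$.
\end{thm}

By Croft's bound, this contains Theorem~\ref{t:CM} with $\gamma=6\cdot10^{-5}$. Periodicity is only a convenience. If a measurable set has density at least $0.2293$ in a square of side $K$, we may extend that piece periodically, and the same bounds then hold for the pairs inside the square up to an error $O(1/K)$.

Cohen and Mani used graph containers to transfer their result to typical sets~\cite[Theorem 1.4]{CM}. We obtain the corresponding statement for our range of distances, with no loss in the constants. For positive integers $K,N$, let $\mc I(N,K)$ be the family of $K\Z^2$-periodic $1$-avoiding sets that are unions of closed squares of the grid $\frac1N\Z^2$.

\begin{thm}\label{t:typical}
Fix a sufficiently large $K$ and $0<r_0<1/4$. There is $c>0$ such that, for all large $N$, a uniformly random $A\in\mc I(N,K)$ satisfies
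\[
s(r;A)>1.02\ \text{ for all } r\in[1.8,2],\qquad s(r;A)>1.29\ \text{ for all } r\in[r_0,1/4]
\]
with probability at least $1-e^{-cN^2}$.
\end{thm}

As in~\cite{CM}, we prove Theorem~\ref{t:main} by exhibiting a nonnegative witness function, following the method of~\cite{FV}. The only geometric input is the constraint (CT) of Ambrus and Matolcsi~\cite{AM}, which depends on an angle $\theta$ and is also one of the constraints in~\cite{CM}. Ambrus and Matolcsi applied it at five angles between $106^\circ$ and $113^\circ$. We average it over all $\theta\in[118^\circ,132^\circ]$. These larger angles give the extra room needed at distance $2$. The averaging damps the high-frequency oscillation of the witness, so no other configurations are needed.

\subsection*{Outline}
In \S\ref{s:prelim} we collect Fourier and Bessel estimates and two approximation facts. In \S\ref{s:entropy} we deduce Theorem~\ref{t:typical} from Theorem~\ref{t:main}, using an entropy bound in place of containers. In \S\ref{s:lp} we prove Theorem~\ref{t:main}. In \S\ref{s:more} we describe what remains open.

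\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Integrals and inner products on a torus use the probability measure. For a periodic function $g$ with values in $[0,1]$, let $\delta(g)$ be its mean, and let $\fc(r;g)$ be the mean of $g(x)g(x+ru_\theta)$ over $x$ and $\theta$. We identify a set with its indicator. Since $J_0(|\xi|)$ is the mean of $e^{i\xi\cdot u_\theta}$, Parseval's identity gives
\begin{equation}\label{e:fourier}
\fc(r;g)=\sum_{t\ge0}\kappa(t)J_0(rt),\qquad \kappa(t)=\sum_{|\xi|=t}|\widehat g(\xi)|^2\ge0 .
\end{equation}
Here $\kappa(0)=\delta(g)^2$, and $\sum_t\kappa(t)=\delta(A)$ when $g=\ind_A$. We write $\TT_K^2=\R^2/K\Z^2$, $k(x)=J_1(x)/x$ and $\operatorname{sinc}x=(\sin x)/x$.

\subsection{Bessel functions}
We use the identity $J_0''+J_0=k$, the bounds $1-x^2/4\le J_0(x)\le1-x^2/4+x^4/64$, and the following estimates.

\begin{lemma}\label{l:bessel}
For $x>0$,
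\[
|J_0(x)|\le\sqrt{\frac2{\pi x}},\quad
|J_1(x)|\le\sqrt{\frac2{\pi x}\Bigl(1+\frac1{2x^2}\Bigr)},\quad
|J_0''(x)|\le\frac{0.81}{\sqrt x},\quad
|k''(x)|\le\frac{1.4}{x^{3/2}} .
\]
\end{lemma}
\begin{proof}
The function $Y=\sqrt x\,J_0$ solves $Y''+\omega^2Y=0$, where $\omega^2=1+1/(4x^2)$ is decreasing. Hence $Y^2+(Y'/\omega)^2$ increases to its limit $2/\pi$, which gives the first bound. Apply Cauchy--Schwarz to
\[
\sqrt x\,J_1=\frac Y{2x}-Y',\qquad \sqrt x\,J_0''=-\Bigl(1-\frac1{2x^2}\Bigr)Y-\frac{Y'}x .
\]
This gives the second bound, and also $xJ_0''(x)^2\le\frac2\pi(1+\frac1{2x^4})$. The latter implies the third bound for $x\ge2.5$. For smaller $x$ use $|J_0''|\le1/2$.

Finally, $k''=-(1-6/x^2)k-3J_0/x^2$, so the fourth bound follows from the first two when $x\ge4$. For smaller $x$ use $|k''|\le1/8$, which comes from $k(x)=\frac1\pi\int_0^\pi\cos(x\cos\phi)\sin^2\phi\,d\phi$.
\end{proof}

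\subsection{Compactness and approximation}
Let $\mc G$ be the set of measurable functions $g:\TT_K^2\to[0,1]$. It is compact in the weak topology of $L^2$. The next lemma goes back to Bourgain~\cite{Bou} and Bukh~\cite{Buk}; see also~\cite[\S2.3]{CM}.

\begin{lemma}\label{l:cont}
The map $(g,r)\mapsto\fc(r;g)$ is continuous on $\mc G\times(0,\infty)$.
\end{lemma}
\begin{proof}
Each term of \eqref{e:fourier} is continuous. The terms with $t>M$ contribute at most $\sqrt{2/(\pi rM)}$ in total.
\end{proof}

Let $m(K)$ be the supremum of $\delta(F)$ over all $F\subset\TT_K^2$ with $\fc(1;F)=0$. Cutting a square of side $K-1$ from Croft's set and repeating it shows that $m(K)>0.2293$ for all large $K$. Put $n=(NK)^2$. The following is a form of~\cite[Lemma 2.2]{CM}.

\begin{lemma}\label{l:count}
For fixed $K$ we have $|\mc I(N,K)|\ge2^{(m(K)-o(1))n}$ as $N\to\infty$.
\end{lemma}
\begin{proof}
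Suppose $\fc(1;F)=0$. The function $u\mapsto\delta(F\cap(F-u))$ is continuous, so it vanishes at every unit vector $u$. Let $g(x)$ be the density of $F$ in the disc of radius $\eta$ about $x$. Then $g$ is continuous, and $g(x)+g(x+u)\le1$ for all $x$ and all unit vectors $u$. So $U=\{g>1/2\}$ is open and $1$-avoiding, and $\delta(U)\to\delta(F)$ as $\eta\to0$. For fixed $\eta$, the set $U$ contains $(\delta(U)-o(1))n$ grid squares of the torus. Every subfamily of these squares gives a member of $\mc I(N,K)$.
\end{proof}

\section{Entropy lemma}\label{s:entropy}

A typical $1$-avoiding set looks like a random half of an extremal one. This is the picture behind the container argument in~\cite{CM}. We prove it with the usual Cram\'er-type covering bound from large deviations theory. Let
\[
\mc H=\bigl\{\tfrac12\ind_F:\ F\subset\TT_K^2,\ \fc(1;F)=0,\ \delta(F)=m(K)\bigr\}.
\]

\begin{lemma}\label{l:entropy}
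Let $\mc U\subset\mc G$ be a weakly open set containing $\mc H$. There is $c>0$ such that, for large $N$, a uniformly random $A\in\mc I(N,K)$ has $\ind_A\in\mc U$ with probability at least $1-e^{-cN^2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:cont}, the set $\mc B=\{g\in\mc G\setminus\mc U:\fc(1;g)=0\}$ is compact. Fix $g\in\mc B$, and let $H(p)=-p\log p-(1-p)\log(1-p)$. The set $F=\{g>0\}$ has $\fc(1;F)=0$, so
\[
\int H(g)\le\delta(F)\log2\le m(K)\log2 .
\]
Equality throughout would force $g\in\mc H$. Hence $\int H(g)<m(K)\log2$.

Let $\psi$ be $\log(g/(1-g))$ truncated to $[-M,M]$. As $M\to\infty$, the function $\log(1+e^\psi)-\psi g$ converges boundedly to $H(g)$. So we can choose $M$ and $\eta>0$ with
\[
\int\log(1+e^\psi)-\langle\psi,g\rangle\le m(K)\log2-2\eta .
\]
Consider the weak neighbourhood $\mc N_g=\{g':\langle\psi,g'\rangle>\langle\psi,g\rangle-\eta\}$. Write $\psi_Q$ for the mean of $\psi$ on a grid square $Q$. Summing over all unions $A$ of grid squares and using convexity,
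\[
\sum_Ae^{n\langle\psi,\ind_A\rangle}=\prod_Q(1+e^{\psi_Q})\le\exp\Bigl(n\int\log(1+e^\psi)\Bigr).
\]
Thus at most $2^{m(K)n}e^{-\eta n}$ of these unions lie in $\mc N_g$. Cover $\mc B$ by finitely many such neighbourhoods and compare with Lemma~\ref{l:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:typical}]
Take $K$ with $m(K)\ge0.2293$. Let $\mc U$ consist of those $g$ with $\fc(r;g)>1.02\,\delta(g)^2$ on $[1.8,2]$ and $\fc(r;g)>1.29\,\delta(g)^2$ on $[r_0,1/4]$. This set is open by Lemma~\ref{l:cont}. Both conditions are unchanged when $g$ is halved, so $\mc H\subset\mc U$ by Theorem~\ref{t:main}. Now apply Lemma~\ref{l:entropy}.
\end{proof}

\section{Excess pair correlation via a witness function}\label{s:lp}

Fix a periodic set $A$ of density $\delta>0$, and drop $A$ from the notation. Given $\theta$, let $e_1=u_{-30^\circ}$, $e_2=u_{30^\circ}$ and $e_3=u_\theta$. Define
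\begin{gather*}
\rho_1=|e_3-e_2|,\qquad\rho_2=|e_3-e_1|,\qquad\rho_3=|e_3+e_2-e_1|,\\
\rho_4=|e_3+e_1-e_2|,\qquad\rho_5=|e_1+e_2-e_3|,\qquad\rho_6=|e_1+e_2+e_3|,
\end{gather*}
and let $(c_1,\dots,c_6)=(2,2,1,1,1,-1)$. When $\fc(1)=0$, the next lemma is the constraint (CT) of~\cite{AM}. We give a short proof that avoids triple correlations and keeps track of $\fc(1)$.

\begin{lemma}\label{l:CT}
For every $\theta$ we have $\ \sum_jc_j\fc(\rho_j)+14\fc(1)\ge6\delta-1$.
\end{lemma}
\begin{proof}
Let $q=e_1+e_2+e_3$. Let $S$ consist of the three points $e_i$, which are at distance $1$ from $0$, and the three points $q-e_i$, which are at distance $1$ from $q$. Move this configuration by a uniformly random rotation and translation of the torus. Let $X_p$ indicate that the image of $p$ lies in $A$, and put $Z=\sum_{p\in S}X_p$. Then
\[
X_0X_q\le\Bigl(1-Z+\binom Z2\Bigr)+X_0\sum_iX_{e_i}+X_q\sum_iX_{q-e_i}.
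\]
Indeed, the bracket equals $(Z-1)(Z-2)/2\ge0$. If $X_0=X_q=1$, then either $Z=0$ and the bracket is $1$, or one of the last two terms is at least $1$.

Among the $15$ pairs in $S$, the distance $1$ occurs eight times, $\rho_1$ and $\rho_2$ twice each, and $\rho_3,\rho_4,\rho_5$ once each. Also $|q|=\rho_6$. Taking expectations proves the lemma.
\end{proof}

From now on $\EE$ denotes the mean over $\theta\in[118^\circ,132^\circ]$. Put
\[
C(t)=\EE\sum_{j=1}^6c_jJ_0(\rho_jt),\qquad\text{so that } C(0)=6 .
\]

\begin{lemma}\label{l:dual}
Let $r,v_0,v_1,w\ge0$, and suppose that $J_0(rt)+v_0+v_1J_0(t)-wC(t)\ge0$ for all $t\ge0$. Then
\begin{equation}\label{e:dual}
s(r)+(v_1+14w)s(1)\ \ge\ 1+v_0+v_1-6w+\frac{6w-v_0}{\delta}-\frac w{\delta^2}.
\end{equation}
\end{lemma}
\begin{proof}
Multiply the hypothesis by $\kappa(t)$ and sum over $t$. The sum is at least its term at $t=0$, so \eqref{e:fourier} gives
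\[
\delta^2(1+v_0+v_1-6w)\le\fc(r)+v_0\delta+v_1\fc(1)-w\,\EE\sum_jc_j\fc(\rho_j).
\]
Apply Lemma~\ref{l:CT} and divide by $\delta^2$.
\end{proof}

For $r\in[1.8,2]$ let $\lambda=5(r-1.8)\in[0,1]$. Our witness function is
\begin{gather*}
W(r,t)=J_0(rt)+(1-\lambda)V_0(t)+\lambda V_1(t),\\
V_0(t)=0.589+2J_0(t),\qquad V_1(t)=0.279+0.6J_0(t)-\tfrac5{16}C(t).
\end{gather*}

\begin{lemma}\label{l:witness}
We have $W(r,t)\ge0$ for all $r\in[1.8,2]$ and $t\ge0$.
\end{lemma}

We prove this in \S\ref{s:verify}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
For \eqref{e:long}, apply Lemma~\ref{l:dual} with
\[
(v_0,v_1,w)=(1-\lambda)(0.589,\,2,\,0)+\lambda(0.279,\,0.6,\,\tfrac5{16}).
\]
Then $v_1+14w\le4.975$. The right side of \eqref{e:dual} is affine in $\lambda$ and concave in $1/\delta$. It therefore suffices to check it for $\lambda\in\{0,1\}$ and $\delta\in\{0.2293,1\}$. At $\delta=0.2293$ its two values are $1.0203\ldots$ and $1.0208\ldots$, and at $\delta=1$ they are $3$ and $1.2875$.

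For \eqref{e:short}, let $r\le1/4$. The function $J_0$ decreases on $[0,3.8]$, and its first three local minima exceed $-0.403$, $-0.25$ and $-0.197$. With its values at $2.4$, $2.7$, $3$, $4.8$ and $10.8$, this gives the lower bounds
\[
\begin{array}{c|ccccc}
t&[0,4.8]&[4.8,9.6]&[9.6,10.8]&[10.8,12]&[12,\infty)\\\hline
J_0(rt)&0.64&0&-0.143&-0.261&-0.403\\
J_0(t)&-0.403&-0.25&-0.25&-0.204&-0.197
\end{array}
\]
Hence $J_0(rt)+1.4+5J_0(t)\ge0$ for all $t\ge0$. Lemma~\ref{l:dual} with $w=0$ gives $s(r)+5s(1)\ge7.4-1.4/\delta>1.29$.
\end{proof}

\subsection{Verification of the witness}\label{s:verify}

Let $h=7\pi/180$ and write $\theta=125^\circ+hz$, so that $z$ is uniform on $[-1,1]$. Decompose
\[
\rho_j=\bar\rho_j+\sigma_jz+R_j(z),\qquad\bar\rho_j=\EE\rho_j,\qquad\sigma_j=h\rho_j'(125^\circ),
\]
so that $\EE R_j=0$. In Table~\ref{tab:rho}, both $\rho_j$ and $\bar\rho_j+\sigma_jz$ lie in $[\rho_j^-,\rho_j^+]$, and $(\EE R_j^2)^{1/2}\le\epsilon_j$. The last bound follows from Taylor's formula, which gives
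\[
(\EE R_j^2)^{1/2}\le\frac{h^2}{\sqrt{45}}|\rho_j''(125^\circ)|+\frac{h^3}{6\sqrt7}\max|\rho_j'''| .
\]

\begin{table}[ht]
\centering
$\begin{array}{c|r|c|cc|ccc}
j&c_j&\rho_j^2&\rho_j^-&\rho_j^+&\bar\rho_j&|\sigma_j|&\epsilon_j\\\hline
1&2&2-2\cos(\theta-30^\circ)&1.38&1.56&1.47364&0.08254&0.0009\\
2&2&2-2\cos(\theta+30^\circ)&1.92&1.98&1.95138&0.02644&0.0012\\
3&1&2+2\sin\theta&1.86&1.95&1.90625&0.03674&0.0012\\
4&1&2-2\sin\theta&0.48&0.72&0.60104&0.11652&0.0004\\
5&1&4-2\sqrt3\cos\theta&2.37&2.52&2.44547&0.07084&0.0013\\
6&-1&4+2\sqrt3\cos\theta&1.29&1.55&1.41882&0.12217&0.0002
\end{array}$
\caption{The six distances. The values $\bar\rho_j$ and $|\sigma_j|$ are rounded.}\label{tab:rho}
\end{table}

We first replace the integral $C$ by a finite expression.

\begin{lemma}\label{l:approx}
Let $T_j(t)=k(\bar\rho_jt)+\bigl(J_0(\bar\rho_jt)-k(\bar\rho_jt)\bigr)\operatorname{sinc}(\sigma_jt)$. For $t>0$,
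\[
\Bigl|C(t)-\sum_jc_jT_j(t)\Bigr|\le1.7\cdot10^{-4}\,t^{3/2}+10^{-5}\,t^{5/2}.
\]
\end{lemma}
\begin{proof}
Fix $j$ and omit it from the notation. Put $x=\bar\rho t$ and $y=\sigma zt$. By Lemma~\ref{l:bessel},
\[
|J_0(\rho t)-J_0(x+y)-tRJ_0'(x)|\le\frac{0.81}{\sqrt{\rho^-t}}\;t^2\Bigl(|\sigma zR|+\frac{R^2}2\Bigr).
\]
Since $\EE R=0$, Cauchy--Schwarz gives
\begin{equation}\label{e:err1}
|\EE J_0(\rho t)-\EE J_0(x+y)|\le\frac{0.81}{\sqrt{\rho^-}}\Bigl(\frac{|\sigma|\epsilon}{\sqrt3}+\frac{\epsilon^2}2\Bigr)t^{3/2}.
\end{equation}
Next, variation of constants in $J_0''+J_0=k$ gives
\[
\frac{J_0(x+y)+J_0(x-y)}2=J_0(x)\cos y+\int_0^y\sin(y-\tau)\,\frac{k(x+\tau)+k(x-\tau)}2\,d\tau .
\]
The integral differs from $k(x)(1-\cos y)$ by at most $\max|k''|\,y^4/24$. Now $y$ is symmetric, $\EE\cos y=\operatorname{sinc}(\sigma t)$ and $\EE y^4=(\sigma t)^4/5$. Therefore
\begin{equation}\label{e:err2}
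|\EE J_0(x+y)-T(t)|\le\frac{1.4\,\sigma^4}{120\,(\rho^-)^{3/2}}\,t^{5/2}.
\end{equation}
Multiply \eqref{e:err1} and \eqref{e:err2} by $|c_j|$ and sum, using Table~\ref{tab:rho}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:witness}]
We treat three ranges of $t$. In the first two we show that $J_0(rt)+V_0(t)$ and $J_0(rt)+V_1(t)$ are both nonnegative.

\medskip\noindent\emph{The range $t\le3/4$.}
We have
\[
\sum_jc_j\rho_j^2=12-8\sqrt3\cos\theta\ge18.5,\qquad\sum_{j\le5}c_j\rho_j^4\le98 .
\]
The Taylor bounds for $J_0$ give $C(t)\le6-18.5\,t^2/4+98\,t^4/64$ and $J_0(rt)\ge1-t^2$. Hence
\[
J_0(rt)+V_1(t)\ge0.004+0.295\,t^2-0.479\,t^4>0,\qquad J_0(rt)+V_0(t)\ge3.589-1.5\,t^2>0 .
\]

\medskip\noindent\emph{The range $t\ge48$.}
Put $a=\sqrt{2/(\pi t)}<0.1152$. By Lemma~\ref{l:bessel}, $|J_0(rt)|\le0.746a$, and the terms $j=2,3$ contribute at most $2.18a$ to $|C(t)|$. For the other four terms, $\rho_j$ is monotone in $\theta$. With $\varphi_j=|d(\rho_j^2)/d\theta|^{-1}$, a change of variables gives
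\[
\EE J_0(\rho_jt)=\frac1h\int\varphi_j\,\rho J_0(\rho t)\,d\rho .
\]
The function $\rho J_0(\rho t)$ has antiderivative $\rho J_1(\rho t)/t$, whose absolute value is at most $1.001\,a\,(\rho_j^+)^{1/2}/t$. The sum of the two endpoint values of $\varphi_j$ and its total variation is at most $1.03$, $2.14$, $0.78$, $0.78$ for $j=1,4,5,6$ respectively. Integration by parts therefore gives $|C(t)|\le a(2.18+55/t)$. It follows that
\[
J_0(rt)+V_1(t)\ge0.279-2.39a>0,\qquad J_0(rt)+V_0(t)\ge0.589-2.75a>0 .
\]

\medskip\noindent\emph{The range $3/4\le t\le48$.}
We have $\sum_j|c_j|(\rho_j^+)^{3/2}\le18.8$. So Lemma~\ref{l:bessel} gives, uniformly in $r$,
\[
|\partial_t^2W(r,t)|\le\frac{0.81}{\sqrt t}\Bigl(2^{3/2}+0.6+\frac5{16}\cdot18.8\Bigr)\le\frac{7.6}{\sqrt t}.
\]
On an interval of length $\Delta$ to the right of $t_0$, the function $W(r,\cdot)$ thus falls below its linear interpolant by at most $0.95\,\Delta^2/\sqrt{t_0}$.

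Let $\mu(t)=\min_{1.8\le r\le2}W(r,t)$. Each row of Table~\ref{tab:W} covers a range $[t_0,t_1]$ and lists lower bounds for $\mu$ at $t_0,t_0+\Delta,\dots,t_1$. They come from replacing $C$ by its upper bound in Lemma~\ref{l:approx}. Every entry exceeds the interpolation error of its row. So $W\ge0$ throughout this range.
\end{proof}

\begin{table}[ht]
\centering\small
$\begin{array}{c|c|l|c}
[t_0,t_1]&\Delta&\text{lower bounds for }1000\,\mu(t)&\text{error}\\\hline
{[0.75,2.5]}&0.25&180,270,340,380,370,320,260,160&69\\
{[2.5,4]}&0.1&160,110,75,50,33,24,22,24,31,40,35,30,24,19,15,10&6.1\\
{[4,4.6]}&0.05&10.5,\ 8.5,\ 6.5,\ 4.7,\ 3.2,\ 2.1,\ 1.4,\ 1.3,\ 1.8,\ 3.1,\ 5.2,\ 8.2,\ 12&1.2\\
{[4.6,5]}&0.1&12,23,39,58,80&4.5\\
{[5,5.5]}&0.25&80,150,230&27\\
{[5.5,9]}&0.5&230,330,490,630,440,270,220,170&102\\
{[9,10]}&0.25&170,90,40,35,80&20\\
{[10,11]}&0.1&80,80,57,36,21,11,6,8,16,30,50&3.1\\
{[11,11.5]}&0.25&50,110,190&18\\
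{[11.5,15.5]}&0.5&190,230,360,290,220,230,300,310,170&71\\
{[15.5,21]}&0.5&170,70,70,65,70,180,250,270,220,170,140,140&61\\
{[21,27]}&0.5&140,130,130,80,90,55,130,260,270,190,110,100,150&52\\
{[27,34]}&0.5&150,200,180,100,100,90,55,120,200,240,230,180,150,150,150&46\\
{[34,41]}&0.5&150,130,80,110,50,55,140,210,230,190,140,110,110,110,90&41\\
{[41,48]}&0.5&90,60,120,70,100,170,210,210,160,120,100,100,100,80,100&38
\end{array}$
\caption{The finite check. The last column is $1000\cdot0.95\,\Delta^2/\sqrt{t_0}$, rounded up.}\label{tab:W}
\end{table}

\subsection{Remarks on the table}
The entries were computed by hand, from tabulated values of $J_0,J_1$ and their Hankel expansions~\cite[Chapter 9]{AS}, and then rounded down, often generously.

For fixed $t$, the function $W(r,t)$ is $J_0(rt)$ plus an affine function of $r$. Its minimum is therefore at an endpoint or at a solution of $tJ_1(rt)=5(V_1(t)-V_0(t))$. For $t\ge18$, the cruder bound $\mu(t)\ge\min(V_0(t),V_1(t))-0.6/\sqrt t$ usually suffices.

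The tightest entry is at $t=4.35$, where the minimum is at $r=2$. There
\[
(T_1,\dots,T_6)\approx(0.2393,\ 0.0451,\ 0.0978,\ -0.0917,\ -0.2203,\ 0.1842),\qquad\sum_jc_jT_j\approx0.1704 ,
\]
and Lemma~\ref{l:approx} gives $C(4.35)\le0.1724$. Since $J_0(8.7)\approx-0.01252$ and $J_0(4.35)\approx-0.35202$, we get $W(2,4.35)>0.0013$. The next tightest places are $t=10.6$, $17$ and $23.5$, again at $r=2$. There $\sum_jc_jT_j\approx0.428$, $0.23$ and $0.197$ respectively.

\section{Further observations}\label{s:more}

Some density hypothesis is necessary in Theorem~\ref{t:main}. Place open discs of diameter $1/2$ at the points of a hexagonal lattice of minimum distance $3/2$. The resulting set has density $\pi/(18\sqrt3)>0.1$ and avoids both distance $1$ and distance $2$. In the other direction, \eqref{e:dual} gives $s(2;A)>1$ for every periodic $1$-avoiding set with $\delta(A)\ge0.2284$.

\begin{qn}
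What is the largest possible density of a $1$-avoiding set with $s(2;A)\le1$?
\end{qn}

We do not claim that the constants or the range of distances in Theorem~\ref{t:main} are sharp. The hexagonal packing of discs of diameter $1$ has $\fc(2)\approx0.09$ against $\delta^2\approx0.05$~\cite{CM}, so the true excess for extremal sets is probably much larger than ours. Also, $\sup_t|J_0(rt)-J_0(2t)|\to0$ as $r\to2$. By \eqref{e:fourier}, the bound \eqref{e:long} therefore extends, with $1.01$ in place of $1.02$, to $[1.8,2+\eta]$ for an absolute $\eta>0$.

Finally, both parts of Theorem~\ref{t:main} are what one would expect if extremal sets had block structure in the sense of~\cite{KMOR}. Whether some extremal set has block structure~\cite[Question 5.1]{CM} remains open, and our argument does not decide it.

\end{document}
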